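# Rodemich's covering bound for every radius below half the length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_q(n,R)$ be the least size of a $q$-ary code of length $n$ with covering radius at most $R$. In 1970 Rodemich proved $K_q(n,R)\ge q^{n-R}/\binom{n-1}{R}$ for $R=1$ and $R=n-2$. We prove this inequality for all $q$ and all $R<n/2$, and up to a factor $e$ for the remaining radii. We also determine the structure of codes close to Rodemich's bound for $R=n-2$. This gives $K_q(4,2)$ for every $q\ge7$. No proof uses a computer.

## 1. Introduction

For fixed $n,R$ and large $q$, the sphere-covering bound reads $K_q(n,R)\ge(1+o(1))\,q^{n-R}/\binom nR$. Rodemich [12] gained a constant factor at the two extreme nontrivial radii:
$$K_q(n,1)\ge \frac{q^{n-1}}{n-1},\qquad K_q(n,n-2)\ge\frac{q^2}{n-1}.$$
Both bounds are attained infinitely often, and both are cases of
$$K_q(n,R)\ \ge\ q^{n-R}\Big/\binom{n-1}{R}. \tag{R}$$
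I believe the question of whether (R) always holds goes back to [12]. To my knowledge, there was no pair $(n,R)$ with $2\le R\le n-3$ for which it was known for all $q$.

In that range, the best lower bounds for large alphabets come from three sources:

- refinements of sphere counting, collected in Kéri's tables [10];
- the method of Haas, Halupczok and Schlage-Puchta [6], developed to extend Rodemich's bound beyond $R=n-2$;
- the semidefinite program of Gijswijt and Polak [5], evaluated for $6\le q\le21$ by Marosi [11].

**Theorem 1.** *Inequality* (R) *holds for all $q\ge2$, $R\ge1$ and $n\ge 2R+1$.*

Thus for each radius (R) holds at all but finitely many lengths. Together with Rodemich's theorem, it holds at all lengths for $R=2$. For large $q$ it improves the sphere-covering bound by the factor $n/(n-R)$, and it beats 48 of the 58 records in [11]. Some examples follow.

| | previous lower bound | Theorem 1 |
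|---|---|---|
| $K_{10}(7,2)$ | 5824 [11] | 6667 |
| $K_{10}(9,4)$ | 1160 [11] | 1429 |
| $K_{12}(7,3)$ | 878 [6] | 1037 |
| $K_{21}(6,2)$ | 14201 [11] | 19449 |
| $K_{21}(7,3)$ | 6294 [11] | 9725 |
| $K_{21}(8,3)$ | 82595 [11] | 116689 |

The bound can be close to the truth. It gives $K_9(6,2)\ge657$, while $K_9(6,2)\le729$ [10].

I do not prove (R) for $n/2\le R\le n-3$. There I obtain it up to an absolute constant, whereas sphere counting loses the unbounded factor $n/(n-R)$.

**Theorem 2.** *For all $q\ge2$ and $1\le R\le n-2$, we have $K_q(n,R)\ge e^{-1}q^{n-R}/\binom{n-1}{R}$.*

For $R=n-2$ we prove a stability theorem. Let $\tau(q,p)$ be the minimum of $a_1^2+\dots+a_p^2$ over nonnegative integers with sum $q$.

**Theorem 3.** *Let $n\ge3$, $p=n-1$ and $q\ge p$. Let $C\subseteq[q]^n$ have covering radius at most $n-2$ and satisfy*
$$|C|<\tau(q,p)+\lfloor q/p\rfloor .$$
*Then there are positive integers $a_1,\dots,a_p$ and, for each coordinate $i$, a partition $[q]=B_{1,i}\sqcup\dots\sqcup B_{p,i}$ with $|B_{t,i}|=a_t$, such that the following holds. For all $t$ and $i\ne j$, every pair in $B_{t,i}\times B_{t,j}$ occurs in coordinates $i,j$ of some codeword.*

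**Corollary 4.**

(a) *For $n\ge3$ and $q\ge p=n-1$, we have $K_q(n,n-2)=\tau(q,p)$ if and only if there are $n-2$ mutually orthogonal Latin squares of each of the orders $\lfloor q/p\rfloor$ and $\lceil q/p\rceil$. (Order 1 imposes no condition.)*

(b) *For $q\ge7$ we have $K_q(4,2)=\lceil q^2/3\rceil$, with exactly these exceptions:*

| $q$ | 7 | 8 | 16 | 17 | 18 | 19 | 20 |
|---|---|---|---|---|---|---|---|
| $K_q(4,2)$ | 19 | 23 | 87 | 99 | 111 | 123 | 135 |

The constructions and the non-exceptional values are known [9, 12]. Florath [4] proved $K_8(4,2)=23$, obtaining the block structure in that case from SAT certificates. The other six exceptional values appear to be new. The related minimization problem for codes that also have minimum distance $n-1$ is studied in [3].

**Notation.** Throughout, $C\subseteq[q]^n$ has covering radius at most $R$, and $k=n-R\ge2$. A *letter* is a pair (coordinate, symbol), and $V_i$ is the set of $q$ letters in coordinate $i$. A *partial word* is a set of letters in distinct coordinates. Let $f(S)$ be the number of codewords containing the partial word $S$.

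Call $S$ *free* if no codeword contains $k$ of its letters. Subsets of free words are free. The covering property says that no word with $n$ letters is free.

## 2. Proof of Theorem 1

We begin with the double counting behind de Caen's bound on Turán numbers [2]. His argument applies Cauchy–Schwarz to the number of extensions of an independent set. That step fails here, because a free word can have very different numbers of extensions in different coordinates. We replace it by a sequence of convex potentials. For $R=1$ the argument is a variant of Rodemich's, which is reproduced in [13].

### 2.1 A descent lemma

For $1\le m\le R+1$, let $\mathcal F_m$ be the set of free words with exactly $m$ empty coordinates. Then $\mathcal F_{R+1}$ consists of all partial words of size $k-1$. Put
$$y_m=\binom{n-m}{k-1}\Big/\binom{n-1}{k-1}\quad(1\le m\le R+1),$$
and $y_m=0$ for $m>R+1$. For $m\ge2$ put $\varepsilon_m=y_m/(1-y_m)$.

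Since $n\ge2R+1$, we have $y_{m+1}/y_m=(R+1-m)/(n-m)\le\frac12$ for $m\le R+1$. Hence
$$\varepsilon_m\le\frac1{2^{m-1}-1},\qquad \varepsilon_{m+1}\le\frac{\varepsilon_m}{2+\varepsilon_m}. \tag{1}$$

For $S\in\mathcal F_m$ and an empty coordinate $i$, let $d_i(S)$ be the fraction of letters $z\in V_i$ for which $S\cup\{z\}$ is not free. Define $\xi(S)\in\mathbb R^m$ by
$$\xi_i(S)=d_i(S)/y_m-1 .$$
For $m\ge 2$ its entries lie in $[-1,1/\varepsilon_m]$, and $1-d_i=(1-y_m)(1-\varepsilon_m\xi_i)$.

Call a function on $\mathbb R^{m-1}$ *admissible* if it is symmetric, convex, and nondecreasing in each variable. For such a function $\Phi$ and $\xi\in\mathbb R^m$, define
$$(\mathcal P_m\Phi)(\xi)=\frac1m\sum_{j}(1-\varepsilon_m\xi_j)\,\Phi(\xi^{(j)}),$$
where $\xi^{(j)}$ is $\xi$ with entry $j$ deleted.

**Lemma 5.** *Let $2\le m\le R+1$ and let $\Phi$ be admissible. If $\sum_{T\in\mathcal F_{m-1}}\Phi(\xi(T))\ge0$, then $\sum_{S\in\mathcal F_m}(\mathcal P_m\Phi)(\xi(S))\ge0$.*

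*Proof.* Let $T\in\mathcal F_{m-1}$, and let $i$ be empty in $T$. If $z\in V_i$ and $T\cup\{z\}$ is not free, then some codeword contains $z$ and $k-1$ letters of $T$. Deleting any other letter of $T$ leaves a word that is still not free. Therefore
$$\frac1{|T|}\sum_{x\in T}d_i(T\setminus\{x\})\ \ge\ \frac{|T|-k+1}{|T|}\,d_i(T)=\frac{y_m}{y_{m-1}}\,d_i(T).$$
So $\xi_i(T)$ is at most the average of $\xi_i(T\setminus\{x\})$ over $x\in T$. Write $j(x)$ for the coordinate of $x$. Monotonicity and convexity give
$$\Phi(\xi(T))\le\frac1{n-m+1}\sum_{x\in T}\Phi\big(\xi(T\setminus\{x\})^{(j(x))}\big).$$

Now sum over $T$. A pair $(S,j)$, with $S\in\mathcal F_m$ and $j$ empty in $S$, arises as $(T\setminus\{x\},j(x))$ exactly
$$q(1-d_j(S))=q(1-y_m)(1-\varepsilon_m\xi_j(S))$$
times. The lemma follows. ∎

### 2.2 The potentials

For a vector $\xi$, let $M$ be its largest entry, $\bar\xi$ its mean, and $D=M-\bar\xi$. The function $L_\delta=M-\delta D$ is admissible for $0\le\delta\le1$. Put
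$$b=\tfrac25\varepsilon_3,\qquad \delta_m=\tfrac{m+2}{10}\,\varepsilon_{m+1}\quad(m\ge3).$$
Define $\Phi_m:\mathbb R^m\to\mathbb R$ by
$$\begin{aligned}
\Phi_1&=M, & \Phi_2&=M-\min\{D/3,\ b(1-M)\},\\
\Phi_3&=M-\delta_3\min\{D,\ 4/3\},\qquad & \Phi_m&=M-\delta_mD\quad(m\ge4).
\end{aligned}$$
Each is a maximum of at most two admissible functions, so each is admissible. Since $\varepsilon_{R+2}=0$, we have $\Phi_{R+1}=M$.

**Lemma 6.** *For $2\le m\le R+1$, we have $\mathcal P_m\Phi_{m-1}\le\Phi_m$ on $[-1,1/\varepsilon_m]^m$.*

*Proof of Theorem 1.* No $T\in\mathcal F_1$ has a free extension, so $\xi(T)=0$ for each such $T$. Thus $\sum_{\mathcal F_1}\Phi_1(\xi(T))=0$. Applying Lemmas 5 and 6 repeatedly gives $\sum_{\mathcal F_{R+1}}M(\xi(S))\ge0$.

In other words, the average of $\max_i d_i(S)$ over all partial words of size $k-1$ is at least $y_{R+1}=1/\binom{n-1}R$. For these words $d_i(S)\le f(S)/q$, and the average of $f(S)$ is $|C|/q^{k-1}$. Hence $|C|/q^k\ge1/\binom{n-1}R$. ∎

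### 2.3 Proof of Lemma 6

Write $\varepsilon=\varepsilon_m$, $a=M(\xi)$ and $A=a+1$. Then $A\ge0$ and $\varepsilon a\le1$.

**The case $m=2$.** Let $\xi=(a,-t)$, so that $\mathcal P_2\Phi_1=(a-t)/2+\varepsilon at$ with $\varepsilon\le1$. Also
$$\Phi_2=\max\Big\{\frac{a-t}2+\frac{a+t}3,\ \ a-b(1-a)\Big\}.$$
If $at\le0$, the first term of this maximum suffices. Otherwise $a>0$ and $0<t\le1$.

If $a\le\frac12$, then $1/a+1/t\ge3$. So $\varepsilon at\le(a+t)/3$, and the first term again suffices. If $a\ge\frac12$, then
$$\mathcal P_2\Phi_1\le \tfrac a2+t\big(\min\{a,1\}-\tfrac12\big)\le a-\tfrac12|a-1|\le a-b(1-a).$$

**Reduction to corners for $m\ge3$.** Fix $a$. By symmetry we may assume that $\xi$ lies in the box $\{a\}\times[-1,a]^{m-1}$. Put
$$\Delta=a-\mathcal P_m\Phi_{m-1}.$$
On the box $D$ is affine. Also $\Delta$ is concave in each variable separately, because the weights $1-\varepsilon\xi_j$ are nonnegative. So an inequality $\Delta\ge\delta D$, or $\Delta\ge\text{constant}$, holds on the box once it holds at the corners.

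A corner has $h\ge1$ entries equal to $a$ and the others equal to $-1$. At such a corner $D=(1-h/m)A$, and we write $\Delta_h$ for the value of $\Delta$.

**The case $m=3$.** By (1), $\varepsilon\le\frac13$ and $\delta_3\le\frac{\varepsilon}{2(2+\varepsilon)}\le\frac1{14}$. Put
$$s_0=\min\{0,b(1-a)\},\qquad s_1=\min\{A/6,b(1-a)\}.$$
Then $\Phi_2(a,a)=a-s_0$, $\Phi_2(a,-1)=a-s_1$ and $\Phi_2(-1,-1)=-1$. Consequently
$$\begin{aligned}
\Delta_3&=\varepsilon a^2+(1-\varepsilon a)s_0,\\
3\Delta_2&=\varepsilon a(2a-1)+2(1-\varepsilon a)s_1+(1+\varepsilon)s_0,\\
3\Delta_1&=1+(1-3\varepsilon)a+2(1+\varepsilon)s_1 .
\end{aligned}$$

*Suppose $a\le1$.* Then $s_0=0\le s_1$, and we show $\Delta\ge\delta_3D$. Clearly $\Delta_3\ge0$, and $3\Delta_1\ge\min\{1,A\}\ge A/2\ge2\delta_3A$. It remains to show $3\Delta_2\ge\delta_3A$.

If $s_1=A/6$, then $a<0$ because $b<\frac16$, and so $3\Delta_2\ge A/3$. If $s_1=b(1-a)$, then after dividing by $\varepsilon$ it suffices to show
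$$a(2a-1)+\tfrac45(1-\varepsilon a)(1-a)-\frac{a+1}{2(2+\varepsilon)}\ \ge\ 0 .$$
The left side is concave in $\varepsilon$. At $\varepsilon=0$ and $\varepsilon=\frac13$ it equals, respectively,
$$\frac{40a^2-41a+11}{20}\qquad\text{and}\qquad\frac{476a^2-479a+123}{210}.$$
The numerators have discriminants $-79$ and $-4751$, so both are positive.

*Suppose $1\le a\le1/\varepsilon$.* Then $s_0=s_1=-b(a-1)\ge-\frac25(1-\varepsilon)$, and
$$\begin{aligned}
\Delta_3&\ge\varepsilon a^2-b(a-1)\ge\varepsilon,\\
3\Delta_2&\ge\varepsilon a(2a-1)-3b(a-1)=\varepsilon\big(1+(a-1)(2a-\tfrac15)\big)\ge\varepsilon,\\
3\Delta_1&\ge2-3\varepsilon-\tfrac45(1-\varepsilon^2)\ge\tfrac{13}{45}>\tfrac27 .
\end{aligned}$$
Since $4\delta_3\le\min\{\varepsilon,\frac27\}$, we get $\Delta\ge\frac43\delta_3$.

In both ranges, therefore, $\mathcal P_3\Phi_2\le\Phi_3$.

**The case $m\ge4$.** By (1), $\delta_m\le\frac{m+2}{20}\varepsilon$. So it suffices to prove
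$$\Delta_h\ \ge\ \tfrac{m+2}{20}\,\varepsilon D \tag{2}$$
at every corner.

For $h=1$, the bound $\Phi_{m-1}\le M$ gives $\Delta_1\ge A/m-\varepsilon a\ge(1/m-\varepsilon)A$. This implies (2), because $m(m+22)\le20(2^{m-1}-1)\le20/\varepsilon$.

Now let $h\ge2$, so that every $\xi^{(j)}$ has maximum $a$. Put $\mu=h/m$ and $\nu=(h-1)/(m-1)$. Expanding the definition of $\mathcal P_m$ gives
$$a-\mathcal P_mL_\delta=\delta D+\varepsilon(1-\delta)X+\varepsilon\delta Y, \tag{3}$$
where
$$X=a\bar\xi=(A-1)(\mu A-1),\qquad Y=\frac{1}{m(m-1)}\sum_{i\ne j}\xi_i\xi_j=1-2\mu A+\mu\nu A^2 .$$

We bound $X$ and $Y$ using $1+cA^2\ge2\sqrt c\,A$. First,
$$X\ge-(1-\sqrt\mu)^2A=-\frac{1-\sqrt\mu}{1+\sqrt\mu}\,D\ge-0.046\,mD,$$
since $\frac{1-\sqrt\mu}{1+\sqrt\mu}=\tanh\big(\frac14\ln\frac1\mu\big)\le\frac14\ln\frac m2\le\frac m{8e}$. Next, $\mu-\nu=(1-\mu)/(m-1)$ and $\nu/\mu\ge\frac12$, so
$$Y\ge-2(\mu-\sqrt{\mu\nu})A=-\frac{2D}{(m-1)(1+\sqrt{\nu/\mu})}\ge-\frac{6D}{5(m-1)}\ge-0.1\,mD .$$
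As $0.046+0.054/14<0.05$, identity (3) yields
$$a-\mathcal P_mL_\delta\ \ge\ \big(\delta-\tfrac m{20}\varepsilon\big)D\qquad\text{for }0\le\delta\le\tfrac1{14}. \tag{4}$$

If $m\ge5$, take $\delta=\delta_{m-1}=\frac{m+1}{10}\varepsilon$, which is at most $\frac1{14}$ by (1). Then (4) is exactly (2). The same works if $m=4$ and $A\le2$: each $\xi^{(j)}$ has $D(\xi^{(j)})\le2A/3\le\frac43$, so $\Phi_3=L_{\delta_3}$ at these points.

Finally let $m=4$ and $A\ge2$. At the points $\xi^{(j)}$ we have $\min\{D,\frac43\}\ge2D/A$. So there $\Phi_3\le L_\delta$ with $\delta=\varepsilon/A\le\frac1{14}$. Since $\mu\ge\frac12$, we have $X\ge(A-1)(A-2)D/A\ge0$. Also $Y\ge-0.4D$ and $\varepsilon\le\frac17$. Now (3) gives
$$\Delta_h\ \ge\ \frac{13}{14}\cdot\frac{1+(A-1)(A-2)}{A}\,\varepsilon D\ \ge\ \frac{13}{28}\,\varepsilon D,$$
which implies (2). ∎

## 3. Proof of Theorem 2

We build a free word one letter at a time, in the spirit of the game in [6]. The potential is modelled on Spencer's deletion argument [14].

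For $0\le j\le k$ and a partial word $S$, put
$$W_j(S)=q^{j-k}\sum_{I\subseteq S,\ |I|=j}f(I).$$
Then $W_0=c:=|C|/q^k$, and every $W_j$ is nondecreasing in $S$. Moreover $W_k(S)$ is an integer that vanishes exactly when $S$ is free.

If $x$ is a uniformly random letter in an empty coordinate, then $\mathbb E\,W_j(S\cup\{x\})=W_j(S)+W_{j-1}(S)$, where $W_{-1}=0$. By Pascal's rule, the quantity
$$H_t(S)=|S|+t-\sum_{j=0}^k\binom tjW_{k-j}(S)$$
therefore satisfies $\mathbb E\,H_{t-1}(S\cup\{x\})=H_t(S)$ for $t\ge1$.

Let $S$ be free. It has an empty coordinate, so some letter $x$ has $H_{t-1}(S\cup\{x\})\ge H_t(S)$. If $S\cup\{x\}$ is not free, then $W_k(S\cup\{x\})\ge1$, and so $H_{t-1}(S)\ge H_{t-1}(S\cup\{x\})$. In either case there is a free $S'$ with $H_{t-1}(S')\ge H_t(S)$.

Start from the empty word and iterate. A free word has $H_0(S)=|S|\le n-1$, so
$$t-c\binom tk\le n-1\qquad\text{for every integer } t\ge0 .$$

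Put $\lambda=(n-1)/(k-1)$, $j=\lfloor\lambda\rfloor$ and $t=n-1+j$. Then $t\le\lambda k$, and
$$c\binom{n-1}{k-1}\ \ge\ \frac{jk}{t}\prod_{i=1}^{j-1}\Big(1-\frac{k-1}{n-1+i}\Big)\ \ge\ \frac j\lambda\Big(1-\frac1\lambda\Big)^{j-1}.$$
The last expression decreases in $\lambda$ on $[j,j+1]$. It is therefore at least $(j/(j+1))^j>1/e$. ∎

## 4. Proof of Theorem 3

Here $k=2$. Call two letters in different coordinates *adjacent* if some codeword contains both. This is the complement of the missing-pair graph of [4]. The free words are the partial words with no adjacent pair.

Write $N_j(x)$ for the set of neighbours of $x$ in $V_j$, and call $f(x)=f(\{x\})$ the *weight* of $x$. Then $|N_j(x)|\le f(x)$, and the weights in each $V_i$ sum to $|C|$.

For all nonnegative integers $b_1,\dots,b_p$ with sum $q$, we have
$$|C|<\sum_t b_t^2+\min_t b_t. \tag{5}$$
For a balanced vector this is the hypothesis. Any other vector can be balanced by repeatedly moving a unit from a largest entry to a smallest one. Each move lowers the sum of squares by at least 2 and raises the minimum by at most 1.

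**Step 1: a frame.** We start with a greedy choice (compare [7]). Choose letters $x_1,x_2,\dots$ in turn, each of least weight among those that keep the word free. Stop as soon as the neighbourhoods of the chosen letters cover $V_j$ for some empty coordinate $j$. This happens after $s\le p$ steps.

Put $a_t=f(x_t)$. Let $b_t$ count the letters of $V_j$ adjacent to $x_t$ but to no earlier choice, with $b_t=0$ for $t>s$. These letters were eligible at step $t$, so each has weight at least $a_t\ge b_t$. Hence
$$|C|\ge\sum_t b_t^2+\sum_{t\le s}(a_t-b_t)b_t .$$
By (5), all $b_t$ are positive, $s=p$, and $a_t=b_t$ for all $t$. Thus
$$\sum_t a_t=q,\qquad \sigma:=|C|-\sum_t a_t^2<\min_t a_t. \tag{6}$$
Fix these numbers. A *frame* is an ordered free word $(x_1,\dots,x_p)$ with $f(x_t)=a_t$ for all $t$. Its empty coordinate is its *hole*.

**Step 2: slides and blocks.** Consider a frame with hole $j$. The sets $N_j(x_t)$ cover $V_j$. By (6) they partition it and have sizes $a_t$.

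If $y\in N_j(x_t)$, replacing $x_t$ by $y$ gives a free word whose neighbourhoods must cover the vacated coordinate. So $f(y)\ge a_t$. The excesses $f(y)-a_t$ sum to $\sigma$ over $V_j$. Since $\sigma<a_t$, some $y\in N_j(x_t)$ has weight exactly $a_t$. Replacing $x_t$ by such a $y$ gives another frame. We call this reversible move a *slide*.

Define the *blocks* of a frame as follows. If $x_t\notin V_l$, let $B_{t,l}=N_l(x_t)$. If $x_t\in V_l$, let $B_{t,l}$ be the set of letters of $V_l$ adjacent to no member of the frame.

A slide leaves the blocks in the old and new holes unchanged, and any coordinate can be made the hole by at most one slide. So every frame has the first property below. It has the second because no word with $n$ letters is free.

- **(F1)** The blocks partition each $V_l$, and $|B_{t,l}|=a_t$. Each letter of $B_{t,l}$ has weight at least $a_t$, and the excesses in $V_l$ sum to $\sigma$. In particular, every block contains a *tight* letter, meaning one of excess zero.
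- **(F2)** If $x_t\in V_i$ and $j$ is the hole, then $B_{t,i}$ is completely joined to $B_{t,j}$.

**Step 3: a slide changes no block.** Slide $x=x_t\in V_i$ to $y\in V_j$. Let $l$ be a third coordinate, say with $x_u\in V_l$. For $h\in\{i,j,l\}$ put $U_h=B_{t,h}\cup B_{u,h}$. This is the set of letters of $V_h$ adjacent to none of the other $p-2$ members, so the slide does not change it. Since no word with $n$ letters is free,
$$\text{every triple in }U_i\times U_j\times U_l\text{ contains an adjacent pair.} \tag{7}$$

The sets $P=N_l(x)$ and $Q=N_l(y)$ are $a_t$-subsets of $U_l$. They intersect, because $x$ and $y$ lie in a common codeword. We must show $P=Q$. Suppose instead that $z\in P\setminus Q$ and $z'\in Q\setminus P$.

By (7) applied to $x$, the block $B_{u,j}$ is completely joined to $U_l\setminus P$. By (7) applied to $y$, the block $B_{u,i}$ is completely joined to $U_l\setminus Q$.

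Take a tight $v\in B_{u,i}$. Since $|U_l\setminus Q|=a_u=f(v)$, we have $N_l(v)=U_l\setminus Q$. By (7), $Q$ is completely joined to $Z=U_j\setminus N_j(v)$. Put
$$E=B_{t,j}\setminus Z,\qquad E'=B_{u,j}\cap Z .$$
Since $|Z|\ge a_t$, we have $|E'|\ge|E|$.

A letter of $E$ is adjacent to $v$ and, by (F2), to all of $B_{t,i}$. So it is not tight. A letter of $E'$ is adjacent to all of $(U_l\setminus P)\cup Q$. This set has more than $a_u$ elements because $P\cap Q\ne\emptyset$, so that letter is not tight either. By (F1), $2|E|\le\sigma$.

Now $z'$ is adjacent to all of $B_{u,j}\cup Z=U_j\setminus E$. Hence
$$f(z')\ge a_t+a_u-\sigma/2 .$$
The same argument for the reverse slide gives the same bound for $f(z)$. In the original frame $z\in B_{t,l}$ and $z'\in B_{u,l}$. Their excesses therefore sum to at least $a_t+a_u-\sigma$, which exceeds $\sigma$ by (6). This contradicts (F1), so $P=Q$.

**Step 4: conclusion.** Fix $t$ and $i\ne j$. Make $i$ the hole, and slide the $t$-th member into it. Then, if necessary, make $j$ the hole by one more slide. By Step 3 the blocks have not changed, and by (F2) the block $B_{t,i}$ is completely joined to $B_{t,j}$. ∎

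## 5. Proof of Corollary 4

A *covering array* of order $a$ is a set of words in $[a]^n$ containing every pair of symbols in every two coordinates. One with exactly $a^2$ words is an *orthogonal array*, which is equivalent to $n-2$ mutually orthogonal Latin squares of order $a$.

The standard construction splits the alphabet into $n-1$ parts and places a covering array on each. The resulting code has covering radius at most $n-2$, since every word has two symbols in the same part.

**(a)** The construction gives the upper bound when the squares exist, and Theorem 3 gives $K_q(n,n-2)\ge\tau(q,p)$.

Conversely, let $|C|=\tau(q,p)$ and apply Theorem 3. Since $|C|\ge\sum a_t^2$, the $a_t$ are balanced. In any two coordinates the codewords show each within-block pair exactly once, and no other pair. So $C$ is a union of orthogonal arrays of orders $a_1,\dots,a_p$.

**(b)** Two orthogonal Latin squares of order $a$ exist exactly when $a\notin\{2,6\}$ [1, 15]. For $n=4$ and order 2, the words $0000,0111,1011,1101,1110$ form a covering array. For order 6 there is an incomplete orthogonal array with 32 words, which misses only the pairs from a two-symbol subalphabet [8]. Adding the five words above gives a covering array with 37 words.

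Put $g(a)=a^2+1$ for $a\in\{2,6\}$, and $g(a)=a^2$ otherwise. Then
$$K_q(4,2)\le G(q):=\min_{a_1+a_2+a_3=q}\big(g(a_1)+g(a_2)+g(a_3)\big).$$

We claim that a code of length 4 with the block structure of Theorem 3 has at least $G(q)$ words. Let $a_t^2+e_{t,i}$ be the number of codewords whose $i$-th symbol lies in $B_{t,i}$. Then $e_{t,i}\ge0$ and
$$\sum_{t,i}e_{t,i}=4\Big(|C|-\sum_ta_t^2\Big).$$
So it suffices to show that $\sum_ie_{t,i}\le3$ forces $a_t\notin\{2,6\}$.

Under that assumption some $e_{t,i}$ vanishes, say $e_{t,1}$. Let $C'$ consist of the $a_t^2$ codewords with first symbol in $B_{t,1}$. For each $j>1$, these words show each pair of $B_{t,1}\times B_{t,j}$ exactly once. So they lie entirely in block $t$ and use each of its letters $a_t$ times.

For distinct $j,l>1$, one of $e_{t,j},e_{t,l}$ is at most 1. Hence $C'$ misses at most one pair of $B_{t,j}\times B_{t,l}$. The $a_t\times a_t$ matrix counting these pairs in $C'$ has all row and column sums equal to $a_t$. A zero would force an entry at least 2 in its row, and then a second zero in that entry's column. So there is no zero, and $C'$ is an orthogonal array. This proves the claim.

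Since $\tau(q,3)=\lceil q^2/3\rceil$, Theorem 3 now gives
$$K_q(4,2)\ge\min\big\{G(q),\ \lceil q^2/3\rceil+\lfloor q/3\rfloor\big\}.$$

It remains to compute $G(q)$ for $q\ge7$. The balanced partition of $q$ has a part in $\{2,6\}$ only for $q=7,8,16,17,18,19,20$. The numbers of such parts are $2,1,1,2,3,2,1$ respectively. An unbalanced partition raises $\sum a_t^2$ by at least 2. For $q=18$, the only one that raises it by exactly 2 is $(5,6,7)$, which contains a 6.

So the balanced partition always attains $G(q)$. In every case $G(q)\le\lceil q^2/3\rceil+\lfloor q/3\rfloor$. Hence $K_q(4,2)=G(q)$, which gives the stated values. ∎
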